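\documentclass[onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\n}{\hat{\bm n}}
\newcommand{\e}{\hat{\bm e}}
\newcommand{\gc}{{\rm GC}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}

\title{Halo-independent tests of dark matter signals in neutrino telescopes through the sky dipole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The arrival directions of high-energy neutrinos can constrain dark matter even when the astrophysical spectrum is unknown. Existing angular searches, based on the power spectrum or on sky templates, have to adopt a model of the galactic halo. In this paper, we replace that model by one dynamical quantity, the acceleration that dark matter exerts on the Sun. For decay, it fixes the dipole of the neutrino sky whatever the mass distribution. For annihilation, it gives a sharp lower bound on the dipole for every spherical or oblate spheroidal halo, independently of the cosmological boost factor. From these relations we construct limits that tolerate any background uniform in right ascension, including one with guaranteed coverage for any number of events. We prove that, at large exposure, no halo-independent analysis has a better lifetime sensitivity than the dipole. In the same regime, its lifetime reach exceeds that of the angular power spectrum analysis, on the benchmark halos of the latter, by a factor of at least 2.9 for a nearly uniform exposure. The factor is at least 2.2 and 1.8 for idealized IceCube-like and KM3NeT-like exposures. All the results are analytic.
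\end{abstract}

\maketitle

\section{Introduction}

Most of the diffuse TeV--PeV neutrino flux discovered by IceCube~\cite{IC2013} still has no identified source. One component has been isolated, the emission of the Milky Way~\cite{IC2023,IC2026}. Another might come from the decay or annihilation of heavy dark matter (DM)~\cite{Feldstein,EsmailiSerpico}. An unknown source population can imitate a DM energy spectrum, so tests that do not rely on a model of the astrophysical spectrum are especially valuable.

The offset of the Sun from the center of the halo provides such a test. The resulting anisotropy was studied for cosmic rays~\cite{Dubovsky,Evans} and gamma rays~\cite{Ibarra}, and then searched for in IceCube data~\cite{EsmailiKang,Troitsky}. Dekker, Chianese and Ando~\cite{DCA} used the angular power spectrum (APS) to constrain the DM lifetime and cross-section and to forecast the reach of IceCube-Gen2 and KM3NeT. Their test is calibrated by simulations for a chosen halo profile and boost factor, with an isotropic astrophysical flux. Its extension to lower masses found a 40\% difference between two profiles~\cite{Basegmez}, in line with the known stability of wide-angle searches~\cite{Yuksel}. Other analyses use the position and shape of the signal directly. They include the IceCube multipole search~\cite{ICmultipole}, likelihood fits in energy and direction~\cite{ICHESE,Ng}, and recent limits from the observed galactic emission~\cite{Zuriaga,Mukhopadhyay}. These results also refer to selected profiles. Comparing a few profiles does not guarantee coverage for the true halo, nor does it show how much sensitivity such a guarantee must cost.

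In this paper, we settle both questions with a single linear statistic, the component of the sky dipole along the right ascension of the galactic center. We show that its DM signal is controlled by the dark gravitational acceleration at the Sun, that it is asymptotically optimal among halo-independent tests of decay, and that it is substantially more sensitive than the APS test of Ref.~\cite{DCA}. Several ingredients are borrowed. The proportionality of flux and gravity has long been used to infer the acceleration of the Local Group from the light of galaxies~\cite{Yahil,Lahav}. Harmonics in right ascension and exposure-weighted dipoles are standard for cosmic rays~\cite{Linsley,Sommers}, and Ref.~\cite{ICmultipole} already uses the signal phase and discards the modes that depend only on declination. Flat cores and minimal $J$-factors have been used to set conservative annihilation limits~\cite{Hooper,Ullio}. To our knowledge, the halo-independent dipole limits, their optimality and the comparison with the APS are new. We analyze no event data and run no simulations.

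We derive the dipole of each flux component in Sec.~\ref{sec:flux} and state the hypotheses on the sky map in Sec.~\ref{sec:sky}. The limits are constructed in Sec.~\ref{sec:dipole}. Section~\ref{sec:results} proves their optimality and compares them with earlier methods. Section~\ref{sec:discussion} treats non-uniform exposure and the remaining assumptions, and Sec.~\ref{sec:conclusions} summarizes our findings.

\section{Neutrino flux\label{sec:flux}}

We place the origin at the Sun. The galactic center lies at a distance $R=8.5$~kpc in the direction $\n_\gc$, with declination $\delta_\gc=-29.0^\circ$, and we write $\mu=\n\cdot\n_\gc$. The Galaxy is transparent to neutrinos, so an emissivity $j(\bm x)$ gives an intensity proportional to the column $D(\n)=\int_0^\infty ds\,j(s\n)$. Since $d^3x=s^2\,ds\,d\Omega$, the dipole of the column is
\begin{equation}
\bm d\equiv\int d\Omega\;\n\,D(\n)=\int d^3x\;j(\bm x)\,\frac{\bm x}{|\bm x|^3}\,.
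\label{eq:dipole}
\end{equation}
We apply this identity first to ordinary sources and then to DM.

\subsection{Astrophysical components}

We take the extragalactic flux to be isotropic, and the time-averaged atmospheric flux to be independent of right ascension. Their normalizations and spectra are arbitrary, as is the declination dependence of the atmospheric flux.

The galactic emission is anisotropic, but we only need the sign of its dipole. Suppose that $j$ is axisymmetric, symmetric about the galactic plane, and non-increasing with cylindrical radius at each height. By symmetry, $\bm d$ is parallel to $\n_\gc$. Pair each point having $\mu>0$ with its mirror image in the plane $\mu=0$. The first point is closer to the galactic axis and therefore has at least as large an emissivity. Every pair thus contributes non-negatively to $\bm d\cdot\n_\gc$, and the dipole points towards the galactic center.

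\subsection{Dark matter signal}

The galactic DM flux is
\begin{equation}
\frac{d\Phi^{\rm gal.}}{dE_\nu\,d\Omega}=\Gamma\,\frac{dN}{dE_\nu}\,D(\n)\,,\qquad
(\Gamma,\,j)=
\begin{cases}
\left(1/(4\pi m_{\rm DM}\tau_{\rm DM}),\ \rho\right) & \text{for decay}\,,\\[1mm]
\left(\langle\sigma v\rangle/(8\pi m_{\rm DM}^2),\ \rho^2\right) & \text{for annihilation}\,,
\end{cases}
\end{equation}
where $\rho$ is the DM density, $dN/dE_\nu$ is the neutrino yield after oscillations, and $\langle\sigma v\rangle$ is velocity independent. The cosmological DM flux is isotropic, and we count it as part of the arbitrary extragalactic flux. Its boost factor therefore never enters.

For decay, the right-hand side of Eq.~\eqref{eq:dipole} is Newton's integral for the gravitational field. If $\bm g$ is the acceleration of the Sun due to DM, then
\begin{equation}
\bm d_{\rm dec.}=\bm g/G\,.
\label{eq:sumrule}
\end{equation}
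This holds for every mass distribution, including triaxial halos, dark discs and subhalos. For simplicity we take $\bm g=g\,\n_\gc$, where $g=v_{\rm DM}^2/R$ follows from the rotation curve after subtracting the baryons (see, e.g., Ref.~\cite{McMillan}). It is convenient to define
\begin{equation}
\bar\rho=\frac{3g}{4\pi GR}\,,
\end{equation}
which for a spherical halo is the mean density inside the solar radius.

For annihilation, let $\rho$ be constant on similar concentric ellipsoids, with an arbitrary radial profile and with the Sun on a principal axis. Let $\mathcal B$ be the solid ellipsoid whose surface passes through the Sun, and let its other two semi-axes be at most $qR$, with $q\geq1$. Spherical halos, and oblate spheroids aligned with the disc, have $q=1$. By Newton's homoeoid theorem~\cite{BT}, a uniform shell between two such ellipsoids exerts no force in its interior. Hence the region outside $\mathcal B$ drops out of Eq.~\eqref{eq:dipole}, both for $j=\rho$ and for $j=\rho^2$. Inside $\mathcal B$ we have $\mu\geq0$, and the Cauchy--Schwarz inequality gives
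\begin{equation}
\left(\frac gG\right)^2=\left(\int_{\mathcal B}\rho\,\mu\,ds\,d\Omega\right)^2\leq\int_{\mathcal B}\rho^2\mu\,ds\,d\Omega\;\int_{\mathcal B}\mu\,ds\,d\Omega\,.
\end{equation}
A point of $\mathcal B$ obeys $s^2(1-\mu^2)\leq q^2(2Rs\mu-s^2\mu^2)$, which implies $s\leq2q^2R\mu$. The last integral is therefore at most $4\pi q^2R/3$. The dipole is along $\n_\gc$ by symmetry, and
\begin{equation}
\bm d_{\rm ann.}\cdot\n_\gc\geq\frac{3g^2}{4\pi q^2G^2R}=\frac{4\pi}{3q^2}\,\bar\rho^{\,2}R\,.
\label{eq:annbound}
\end{equation}
For $q=1$, equality holds for any spherical halo that is uniform inside the solar radius. Substructure distributed on the same shells preserves the bound, because the mean of $\rho^2$ is at least the square of the mean of $\rho$. We set $q=1$ from now on.

For comparisons we use the two benchmark halos of Ref.~\cite{DCA},
\begin{equation}
\rho^{\rm NFW}=\frac{\rho_s}{x(1+x)^2}\,,\qquad\rho^{\rm ISO}=\frac{\rho_s}{1+x^2}\,,\qquad x=\frac r{r_s}\,,
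\end{equation}
where $r$ is the galactocentric distance. The parameters $(r_s,\rho_s)$ are $(24~{\rm kpc},\,0.18~{\rm GeV\,cm^{-3}})$ for NFW and $(4.4~{\rm kpc},\,1.9~{\rm GeV\,cm^{-3}})$ for ISO. They give $\bar\rho=0.506$ and $0.663~{\rm GeV\,cm^{-3}}$, or $v_{\rm DM}=132$ and $151~{\rm km\,s^{-1}}$. Their annihilation dipoles exceed the bound~\eqref{eq:annbound} by factors of only 1.70 and 1.17.

\section{Sky map\label{sec:sky}}

An event has a direction $\n$, with right ascension $\alpha$ and declination $\delta$, and further labels $y$ such as reconstructed energy, topology and telescope. We neglect the angular resolution until Sec.~\ref{sec:discussion}. The events form a Poisson process of density
\begin{equation}
\lambda(\n,y)=b(\delta,y)+\lambda_{\rm gal.}(\n,y)+\Gamma\,\Ex(\delta,y)\,D(\n)\,.
\end{equation}
Here $b$ contains the atmospheric and extragalactic events, $\lambda_{\rm gal.}$ is the ordinary galactic emission, and $\Ex$ is the known exposure folded with the DM spectrum. The rotation of the Earth makes $\Ex$ independent of $\alpha$. We consider two hypotheses:
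\begin{itemize}
\item {\bf Null hypothesis:} $\lambda=b$. We use it only to forecast sensitivities.
\item {\bf Signal hypothesis:} $\Gamma$ and $\bm g$ take given values, while $b\geq0$ is arbitrary. The halo is arbitrary for decay, and belongs to the class of Eq.~\eqref{eq:annbound} for annihilation. The term $\lambda_{\rm gal.}$ is subject only to the sign condition stated below Eq.~\eqref{eq:mean}.
\end{itemize}
We call a limit at confidence level (CL) $1-p$ \emph{halo-independent} if it excludes the true $\Gamma$ with probability at most $p$ for every sky in the signal hypothesis. By \emph{large exposure} we mean $T_{\rm obs}\to\infty$ with $b,\Ex\propto T_{\rm obs}$ and $\Gamma\propto T_{\rm obs}^{-1/2}$, which is the scaling of the sensitivity.

\section{Dipole analysis\label{sec:dipole}}

Let $\e$ be the unit vector in the equatorial plane at the right ascension of the galactic center. Then $\n\cdot\e=\cos\delta\cos(\alpha-\alpha_\gc)$ and $\n_\gc\cdot\e=\cos\delta_\gc$. We assign to each event a bounded weight
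\begin{equation}
w(\n,y)=(\n\cdot\e)\,u(\delta,y)\,,\qquad\text{with}\quad u\geq0\,,\quad\int dy\;u\,\Ex=1\quad\text{for all }\delta\,,
\label{eq:weight}
\end{equation}
and form the sums $T=\sum_iw_i$ and $\hat V=\sum_iw_i^2$. The integral over $\alpha$ removes $b$, so the mean of $T$ is
\begin{equation}
S\equiv\int w\lambda=\Gamma\,\bm d\cdot\e+S_{\rm gal.}\,,\qquad S_{\rm gal.}=\int w\lambda_{\rm gal.}\,,
\label{eq:mean}
\end{equation}
where unmarked integrals run over $\n$ and $y$. We assume $S_{\rm gal.}\geq0$. By Sec.~\ref{sec:flux}, this holds for a disc that fades outwards, provided its $u$-weighted acceptance is independent of $\delta$ like that of DM. If one only knows that $S_{\rm gal.}\geq-B$, then $B/d$ must be added to the limits below. Equations~\eqref{eq:sumrule} and~\eqref{eq:annbound} now give
\begin{equation}
S\geq\Gamma d\,,\qquad d\equiv\frac{4\pi}3R\cos\delta_\gc\times
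\begin{cases}\bar\rho&\text{for decay}\,,\\ \bar\rho^{\,2}&\text{for annihilation}\,.\end{cases}
\label{eq:d}
\end{equation}
It remains to bound $S$ from the data without knowing $\lambda$.

We use Campbell's formula for a Poisson process~\cite{Kingman}, $\langle\prod_i(1+f_i)\rangle=\exp\int f\lambda$. Let $w_{\rm max}=\sup|w|$, and fix $0<t<1/w_{\rm max}$ before looking at the data. The positive variable $e^{tS}\prod_i(1-tw_i)$ then has mean one. By Markov's inequality, it exceeds $1/p$ with probability at most $p$. Therefore
\begin{equation}
\Gamma\leq\frac1{t\,d}\left[\ln\frac1p-\sum_i\ln(1-tw_i)\right]
\label{eq:exact}
\end{equation}
is a halo-independent limit for any number of events. This is a Poisson version of the product construction used for bounded means~\cite{WSR}.

A tighter limit is available for large samples. Let $V=\int w^2\lambda$. Campbell's formula and the inequality $|e^{i\xi}-1-i\xi+\xi^2/2|\leq|\xi|^3/6$ give
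\begin{equation}
\left|\ln\left\langle e^{i\xi(T-S)/\sqrt V}\right\rangle+\frac{\xi^2}2\right|\leq\frac{|\xi|^3}6\frac{w_{\rm max}}{\sqrt V}\,,\qquad
\langle\hat V\rangle=V\,,\qquad\frac{{\rm Var}\,\hat V}{V^2}\leq\frac{w_{\rm max}^2}V\,.
\end{equation}
Thus $(T-S)/\sqrt{\hat V}$ tends to a standard normal variable as $V/w_{\rm max}^2\to\infty$, uniformly over halos and backgrounds. With $k_p$ the upper normal quantile, $k_{0.05}=1.645$, we obtain the asymptotically halo-independent limit
\begin{equation}
\Gamma\leq\frac{T+k_p\sqrt{\hat V}}d\,.
\label{eq:gauss}
\end{equation}
For $t=\sqrt{2\ln(1/p)/V}$, expanding the logarithm shows that Eq.~\eqref{eq:exact} tends to the same expression with $k_p$ replaced by $\sqrt{2\ln(1/p)}$. At 95\% CL, the finite-sample guarantee thus costs a factor of 1.49.

Finally, we choose $u$ to minimize $V$ under the null hypothesis. At each declination, the constraint in Eq.~\eqref{eq:weight} and the Cauchy--Schwarz inequality give $1\leq\int dy\,u^2b\int dy\,\Ex^2/b$. The minimum is reached for
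\begin{equation}
u=\frac{\Ex}{b\,H}\,,\qquad H(\delta)=\int dy\,\frac{\Ex^2}b\,,\qquad V_0=\int d\Omega\,\frac{(\n\cdot\e)^2}{H(\delta)}\,,
\label{eq:optimal}
\end{equation}
where $V_0$ is the minimal variance. We assume that $\Ex/b$ and $1/H$ are bounded. Energy bins and telescopes are combined by adding their contributions to $H$. A wrong guess for $b$ in these weights costs sensitivity but does not affect coverage.

\section{Results\label{sec:results}}

Under the null hypothesis $T$ has median zero, so the median sensitivity of Eq.~\eqref{eq:gauss} is
\begin{equation}
\Gamma_{\rm dip}=k_p\sqrt{V_0}/d\,.
\label{eq:sens}
\end{equation}
More generally, a value $\Gamma$ is excluded with probability $\mathsf N(a-k_p)$, where $a=\Gamma d/\sqrt{V_0}$ and $\mathsf N$ is the normal distribution function.

Our first result is that, \emph{for decay at large exposure, no halo-independent limit excludes $\Gamma$ with a probability larger than $\mathsf N(a-k_p)$.} This covers every use of directions and energies. We prove it by exhibiting a least favorable sky~\cite{LR}. Consider the column
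\begin{equation}
D_*(\n)=\frac{d\;\n\cdot\e}{V_0H(\delta)}+\beta_0+\beta_1\sin\delta\,,
\end{equation}
which does not depend on $T_{\rm obs}$. By Eq.~\eqref{eq:optimal}, its dipole along $\e$ equals $d$, and the other equatorial component vanishes. We choose $\beta_1$ so that the full dipole is $\bm g/G$, and $\beta_0$ so that $D_*\geq0$. It is then the column of an allowed mass distribution, for instance $\rho=D_*/s_0$ for $s<s_0$. We combine it with the background $b-\Gamma\Ex(\beta_0+\beta_1\sin\delta)$, which is non-negative at large exposure. The resulting sky belongs to the signal hypothesis and has density
\begin{equation}
\lambda_*=b\left(1+a\,w/\sqrt{V_0}\right).
\end{equation}
Since $\int bw=0$ and $w_{\rm max}/\sqrt{V_0}\to0$, its log-likelihood ratio to the null sky is
\begin{equation}
\sum_i\ln\left(1+\frac{a\,w_i}{\sqrt{V_0}}\right)=\frac{a\,T}{\sqrt{V_0}}-\frac{a^2}2+o(1)
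\end{equation}
in probability. The variable $T/\sqrt{V_0}$ is asymptotically normal with unit variance, and its mean is $a$ under $\lambda_*$ and zero under $b$. A halo-independent limit rejects $\lambda_*$ with probability at most $p$. By the Neyman--Pearson lemma~\cite{LR}, its rejection probability under $b$ is at most $\mathsf N(a-k_p)+o(1)$, as claimed.

Little is gained by excluding irregular halos. Take a uniform sphere of density $\bar\rho$ and radius $\zeta R\geq R$, centered on the Galaxy. Its column is proportional to $\mu+\sqrt{\zeta^2-1+\mu^2}$, and it saturates Eq.~\eqref{eq:annbound}. For both decay and annihilation, the $\alpha$-dependent part of the column is $(3d/4\pi)\,\n\cdot\e+O(1/\zeta)$. We absorb the rest in the background, repeat the argument above, and then let $\zeta\to\infty$. The separation between the two skies becomes
\begin{equation}
a_{\rm sph}^2=\Gamma^2\left(\frac{3d}{4\pi}\right)^2\int d\Omega\,(\n\cdot\e)^2H=a^2\,[H]\,[1/H]\,,\qquad[f]\equiv\frac34\int_{-1}^1dz\,(1-z^2)f\,,
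\label{eq:sph}
\end{equation}
with $z=\sin\delta$. An analysis valid for all spherical non-increasing profiles can therefore improve on Eq.~\eqref{eq:sens} by at most $\sqrt{[H][1/H]}$. For uniform $H$ this factor is one, and the dipole is optimal for annihilation as well.

We now turn to the APS test of Ref.~\cite{DCA}. It uses the powers $C_\ell$, $1\leq\ell\leq9$, of the count map divided by the number of events $N$. A model is rejected when their $\chi^2$, computed with the mean and covariance of that model, exceeds its 95\% quantile. We compare the two tests in a single energy bin, with an isotropic background $b=\phi\,\Ex(\delta)$ common to both hypotheses. The APS test is given the true spherical halo and the true background shape. We assume that the normalized multipoles $\epsilon_\ell=\int d\Omega\,\Ex Y_{\ell0}/\int d\Omega\,\Ex$ are non-zero for $\ell\leq9$, as they are for a generic exposure.

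Let $\hat a_{\ell m}$ be the harmonic coefficients of the normalized map in equatorial coordinates. Those with $m\neq0$ are $O(N^{-1/2})$, and so
\begin{equation}
(2\ell+1)\,C_\ell=\epsilon_\ell^2+2\epsilon_\ell\,(\hat a_{\ell0}-\epsilon_\ell)+O(1/N)\,.
\label{eq:linear}
\end{equation}
At large exposure, the APS therefore responds only to the declination distribution. Its statistic follows a $\chi^2$ law with nine degrees of freedom under the tested model, and a non-central one with some parameter $\Lambda$ under the null hypothesis. Rejection at 95\% CL in half of the experiments requires the tabulated value $\Lambda=8.81$~\cite{Haynam}.

The parameter $\Lambda$ is the largest ratio of squared mean shift to variance among the combinations $f(\delta)$ of the nine functions $Y_{\ell0}-\epsilon_\ell$. These satisfy $\int d\Omega\,\Ex f=0$. Let $\bar D(\delta)$ be the average of $D$ over $\alpha$. For any constant $c$, the Cauchy--Schwarz inequality gives
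\begin{equation}
\Lambda=\max_f\frac{\Gamma^2\left(\int d\Omega\,\Ex f\,(\bar D-c)\right)^2}{\phi\int d\Omega\,\Ex f^2}\leq\frac{\Gamma^2\Ex_{\rm max}}\phi\int d\Omega\,(\bar D-c)^2\,.
\label{eq:Lambda}
\end{equation}
Define $d_\ell=\int d\Omega\,D\,P_\ell(\mu)$. By the addition theorem, the average of $P_\ell(\mu)$ over $\alpha$ is $P_\ell(\sin\delta_\gc)P_\ell(\sin\delta)$. With $c$ equal to the monopole, the last integral is $3d_1^2A/(4\pi)$, where
\begin{equation}
A=\sum_{\ell\geq1}h_\ell\left(\frac{d_\ell}{d_1}\right)^2,\qquad h_\ell=\frac{2\ell+1}3P_\ell^2(\sin\delta_\gc)\,.
\end{equation}
For the dipole test on the same halo, $d=d_1\cos\delta_\gc$ and $V_0=4\pi\phi K/(3\Ex_{\rm max})$, where $K=[\Ex_{\rm max}/\Ex]$ measures the non-uniformity of the exposure. The gain in median sensitivity thus obeys
\begin{equation}
Q^2\equiv\left(\frac{\Gamma_{\rm APS}}{\Gamma_{\rm dip}}\right)^2\geq\frac{8.81}{1.645^2}\,\frac{\cos^2\delta_\gc}{A\,K}\geq\frac{2.49}{A\,K}\,.
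\label{eq:gain}
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\ell$&1&2&3&4&5&6&7&8&9\\\hline
$h_\ell$&0.2350&0.0362&0.4566&0.2102&0.0554&0.4713&0.1836&0.0741&0.4792\\
$W_\ell^2$&1&0.6169&0.4444&0.3470&0.2844&0.2410&0.2090&0.1845&0.1651
\end{tabular}
\end{ruledtabular}
\caption{{\bf Coefficients entering the comparison with the APS.} The $h_\ell$ are evaluated at $\delta_\gc=-29.0^\circ$, and $W_\ell=\int_0^{\pi/2}\sin^\ell\theta\,d\theta$.}
\label{tab:coeff}
\end{table}

To bound $A$, we expand $D=\sum_nc_n\mu^n$. Rodrigues' formula shows that $\int_{-1}^1\mu^nP_\ell\,d\mu\geq0$, so inequalities between the $c_n$ of two halos carry over to their $d_\ell$. Writing $j=J(r^2)$ with $r^2=s^2+R^2-2sR\mu$, we have
\begin{equation}
c_n=\frac{(2R)^n}{n!}\int_0^\infty ds\;s^n\,(-1)^nJ^{(n)}(s^2+R^2)\,.
\end{equation}
These coefficients are non-negative if $J$ is completely monotone, that is, if its derivatives alternate in sign. This property is preserved by sums, by products, and by passing from the variable $r$ to $r^2$. It therefore holds for every positive combination of the functions $x^{-i}(1+x)^{-k}$ with $i,k\geq0$.

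Both $\rho^{\rm NFW}$ and the difference
\begin{equation}
\frac{\rho_s}x-\rho^{\rm NFW}=\frac{\rho_s}{1+x}+\frac{\rho_s}{(1+x)^2}
\end{equation}
are of this form. Apart from a constant, the column of $\rho_s/x$ is $-\rho_sr_s\ln(1-\mu)$. For NFW decay and $n\geq1$, it follows that $0\leq nc_n\leq\rho_sr_s=1.004\,\bar\rho R$.

For the ISO halo, direct integration gives $D=(\rho_sr_s^2\kappa/R)\,F(\kappa\mu)$, with $\kappa=R/\sqrt{R^2+r_s^2}=0.8881$ and
\begin{equation}
F(\mu)=\frac{\arccos(-\mu)}{\sqrt{1-\mu^2}}=\int_0^{\pi/2}\frac{d\theta}{1-\mu\sin\theta}=\sum_{n\geq0}W_n\mu^n\,,
\end{equation}
where $W_n$ is defined in Table~\ref{tab:coeff}. Thus $nc_n/(\bar\rho R)=0.6819\,nW_n\kappa^n$. For $n=1,\dots,6$ this equals 0.606, 0.845, 0.955, 0.999, 1.004 and 0.985. For $n\geq7$ it is below 0.99, because $W_n^2\leq W_nW_{n-1}=\pi/(2n)$ and $\sqrt n\,\kappa^n$ decreases in that range.

Both halos are therefore dominated, term by term, by $-1.01\,\bar\rho R\ln(1-\mu)$. Using $-\int_{-1}^1P_\ell\ln(1-\mu)\,d\mu=2/(\ell(\ell+1))$ and $d_1=4\pi\bar\rho R/3$, we find
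\begin{equation}
0\leq\frac{d_\ell}{d_1}\leq\frac{3.03}{\ell(\ell+1)}\,.
\label{eq:dl}
\end{equation}
By Table~\ref{tab:coeff}, the terms with $2\leq\ell\leq9$ add less than 0.0475 to $h_1$. Bernstein's inequality, $P_\ell^2(\sin\delta)\leq2/(\pi\ell\cos\delta)$, bounds the remaining terms by 0.0023. Hence $A<0.285$, and Eq.~\eqref{eq:gain} yields our second result,
\begin{equation}
\frac{\tau_{\rm dip}}{\tau_{\rm APS}}\geq\frac{2.95}{\sqrt K}\qquad\text{for both benchmark halos}\,.
\label{eq:main}
\end{equation}
The DM mass and channel enter only through the shape of the exposure. For $K\simeq1$, the APS needs at least 8.7 times more exposure to reach the same lifetime, even though it is given the true halo.

The same method applies to annihilation in the NFW halo. Both $(\rho^{\rm NFW})^2$ and $\rho_s^2/x^2-(\rho^{\rm NFW})^2=\rho_s^2x^{-1}\sum_{k=1}^4(1+x)^{-k}$ are completely monotone, and the column of $1/r^2$ is $F(\mu)/R$. Let $F_\ell=\int_{-1}^1FP_\ell\,d\mu$. Projecting the identity $(1-\mu^2)F'-\mu F=1$ on $P_\ell$ gives $(\ell+1)^2F_{\ell+1}=\ell^2F_{\ell-1}$ for $\ell\geq1$. With $F_0=\pi^2/2$ and $F_1=2$, this implies $F_\ell=2W_\ell^2$. By the shell theorem, the NFW dipole is a fraction $R^{-1}\int_0^Rdr\,(1+x)^{-4}=0.562$ of that of $\rho_s^2/x^2$. Hence $0\leq d_\ell/d_1\leq1.78\,W_\ell^2$. As the exposure becomes uniform, only $\ell\leq9$ contributes to the maximum in Eq.~\eqref{eq:Lambda}, and the sum $A$ can be truncated there. Table~\ref{tab:coeff} then gives $A<0.821$ and $Q\geq1.74$. This exceeds the factor 1.70 lost in Eq.~\eqref{eq:annbound}. In this regime, the dipole sensitivity valid for \emph{every} spherical or oblate spheroidal halo is at least as good as the APS sensitivity that assumes NFW.

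We can also compare with template likelihoods. For a uniform exposure and a free background $b(\delta)$, the fit of a template $D$ reduces at large exposure to the linear estimator with weights $D-\bar D$. The dipole carries a fraction
\begin{equation}
\eta=\frac{\cos^2\delta_\gc}{\sum_{\ell\geq1}\left((2\ell+1)/3-h_\ell\right)(d_\ell/d_1)^2}
\end{equation}
of the squared norm of these weights, and the variance of the estimator is $\eta V_0/d^2$. If the true halo is the large uniform sphere with the same dipole, the mean of the estimator is only $\eta\Gamma$. To become halo-independent, the template limit must thus be relaxed by at least $1/\eta$, which leaves it weaker than Eq.~\eqref{eq:sens} by at least $\eta^{-1/2}$. A cusp $\rho\propto1/r$ has $d_\ell/d_1=2/(\ell(\ell+1))$ and $\eta=0.71$ for decay. For annihilation it has $d_\ell/d_1=W_\ell^2$ and, keeping $\ell\leq9$, $\eta=0.24$. At equal coverage, the dipole improves on these templates by factors of about 1.2 and 2.0.

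\section{Discussion\label{sec:discussion}}

We first consider the effect of Earth absorption on a telescope at the South Pole. As an idealization, let $\Ex=\Ex_{\rm max}$ in the southern sky and $\Ex\geq\Ex_{\rm max}e^{-2\sin\delta}$ in the northern sky, which allows an optical depth of two along the diameter. Then $K\leq\frac12+\frac3{16}(e^2-1)<1.70$, and Eq.~\eqref{eq:main} gives a gain of at least 2.2. For the extreme member of this family, Eq.~\eqref{eq:sph} shows that restricting to spherical halos could improve the sensitivity by at most 14\%.

Up-going events in KM3NeT leave a cap around the north pole unobserved. One can fill it with IceCube data through Eq.~\eqref{eq:optimal}. Alternatively, one can discard all events with $\delta>\delta_0$, for some $\delta_0\geq30^\circ$, and impose $S_{\rm gal.}\geq0$ on the remaining sky. For every spherical non-increasing emissivity, the fraction of $\bm d\cdot\e$ that is lost is at most
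\begin{equation}
f_0=\tfrac14\left(2-3\sin\delta_0+\sin^3\delta_0\right).
\label{eq:cap}
\end{equation}
Such an emissivity is a positive superposition of uniform spheres, so it suffices to prove this for one sphere of radius $\zeta$, in units $R=j=1$. Pair each direction of the cap having $\n\cdot\e>0$ with its image $\n'=\n-2(\n\cdot\e)\e$. Since $\delta_\gc<0<\delta$, we have $\mu'\leq-|\mu|$, and also $\mu\leq\cos59^\circ<1/\sqrt3$. For $\zeta\geq1$, the column $\mu+\sqrt{\zeta^2-1+\mu^2}$ obeys $D(\mu)-D(\mu')\leq\mu-\mu'$. For $\zeta<1$, we have $D(\mu')=0$, while $D(\mu)$ either vanishes or satisfies
\begin{equation}
D(\mu)=2\sqrt{\zeta^2-1+\mu^2}\leq2\zeta^3\mu\leq\zeta^3(\mu-\mu')\,.
\end{equation}
The first inequality is equivalent to $\mu^2(1+\zeta^2+\zeta^4)\leq1$. In both cases the cap contributes no more than it would for the pure dipole $\min(\zeta,1)^3\mu$, which has the same full-sky moment. Integrating $(\n\cdot\e)^2$ over the cap gives Eq.~\eqref{eq:cap}.

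For $\delta_0=30^\circ$, at least $27/32$ of the signal survives. Suppose that $\Ex/\Ex_{\rm max}$ is at least the fraction $v(\delta)$ of the day spent below the horizon at latitude $36.3^\circ$. This function is non-increasing, with $v(\delta)+v(-\delta)=1$ and $v(30^\circ)=0.3606$. Pairing opposite declinations for $|\delta|<30^\circ$, the integral defining $K$ over the retained sky is at most $\frac34\left(\frac{11}{24}\,4.34+\frac5{24}\,1.57\right)<1.74$. The gain over the APS is then at least $2.95\times(27/32)/\sqrt{1.74}>1.8$.

To express the reach in physical units, we take the isotropic flux adopted in Ref.~\cite{DCA}, with spectral index 2.89 and a per-flavor normalization of $2.15\times10^{-18}~{\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}}$ at 100~TeV. Its all-flavor intensity between 60 and 200~TeV is $I_0=8.0\times10^{-13}~{\rm cm^{-2}s^{-1}sr^{-1}}$. Write $\phi=I_0/n_\nu$, so that $n_\nu$ is the acceptance-weighted number of neutrinos per decay in this window. Let $N_0=4\pi\phi\,\Ex_{\rm max}$, which is at least the expected number of events. Equation~\eqref{eq:sens} at 95\% CL becomes
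\begin{equation}
\tau_{\rm dip}=1.0\times10^{27}~{\rm s}\;\,n_\nu\sqrt{\frac{N_0}K}\left(\frac{400~{\rm TeV}}{m_{\rm DM}}\right)\left(\frac{v_{\rm DM}}{132~{\rm km\,s^{-1}}}\right)^2.
\end{equation}
Scaling the 33 events of the six-year sample in Ref.~\cite{DCA} to ten years of a ten times larger detector gives $N_0\simeq550$. For $K=1.7$, the reach is then about $1.8\times10^{28}\,n_\nu$~s.

The gains above are proved only at large exposure. With a few hundred events, some $\epsilon_\ell$ lie below the shot noise and Eq.~\eqref{eq:linear} is not accurate, so the actual factor for a given telescope requires its detailed response. The opposite extreme, $\epsilon_\ell=0$, can be estimated. Each power is then proportional to a $\chi^2$ variable with $\nu=2\ell+1$ degrees of freedom and, under the tested model, non-centrality $\Lambda_\ell=(\nu/3)(d_\ell/d_1)^2\Lambda_1$. The mean APS statistic of a null sky is $\sum_\ell(2\nu+\Lambda_\ell^2)/(2\nu+4\Lambda_\ell)$. By Eq.~\eqref{eq:dl}, it reaches the nominal threshold 16.9 only for $\Lambda_1>29$, which again suggests $Q\simeq\sqrt{29}\cos\delta_\gc/1.645\simeq2.9$. This last number is an estimate rather than a bound, since it uses a mean and a nominal threshold.

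The angular resolution has little effect. Convolving the sky with a symmetric point-spread function multiplies the dipole by $\langle\cos\theta\rangle\geq1-\langle\theta^2\rangle/2$, which is 0.98 for an rms error of $11^\circ$. The main external uncertainty is $g$, as the limits scale as $\tau_{\rm DM}\propto g$ and $\langle\sigma v\rangle\propto g^{-2}$. Matter outside the Galaxy adds an acceleration of the order of a few $10^{-12}~{\rm m\,s^{-2}}$ that the rotation curve does not measure, to be compared with $g\simeq7\times10^{-11}~{\rm m\,s^{-2}}$. For decay, a misaligned field is handled by using $d=\bm g\cdot\e/G$. For a spherical non-increasing halo, one may also replace $\bar\rho$ by the local DM density, which cannot be larger.

The dipole does not replace other searches in every setting. If the halo shape is known, its template is more sensitive by $\eta^{-1/2}$, and a trusted background spectrum adds further information. We therefore do not claim to supersede the numerical limits obtained under those assumptions~\cite{ICHESE,Mukhopadhyay}. Moreover, the ordinary galactic emission has a dipole of the same sign as DM. It weakens the limit by $S_{\rm gal.}/d$ unless it is subtracted, and a positive dipole alone would not be evidence for DM.

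\section{Conclusions\label{sec:conclusions}}

We have shown that angular constraints on dark matter from neutrino telescopes do not require a halo profile. The dark acceleration at the Sun determines the decay dipole for any mass distribution, and bounds the annihilation dipole for any spherical or oblate spheroidal halo. A weighted sum over events converts these relations into limits that need no model of the atmospheric background, the extragalactic spectrum or the boost factor. One version has guaranteed coverage for any sample size. The other attains, at large exposure, the best lifetime sensitivity available to any halo-independent analysis. In that regime it extends the lifetime reach of the angular power spectrum test by a factor of at least 2.9 for a nearly uniform exposure, and by at least 2.2 and 1.8 for idealized IceCube-like and KM3NeT-like exposures. Applying it requires only an event list, the signal acceptance and the value of the dark acceleration.

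\end{document}
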